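\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\MM}{\mathrm{M}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{Optimal variational estimates for martingale paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the largest symmetric functional of the increments for which martingale paraproducts satisfy a variational estimate. The result holds for any number of Hilbert-space-valued martingales and includes the $\HH^1$, $\BMO$, and weak $\LL^1$ endpoints. It strengthens the variational and jump inequalities of Kova\v{c} and Zorin-Kranich, and we also obtain the limiting case of an estimate of Friz and Zorin-Kranich for adapted integrands. In particular, the supremum over jump sizes can be taken pathwise, Taylor's iterated-logarithm variation is bounded, and the constant in L\'epingle's inequality grows like $\sqrt{\log(1/(\varrho-2))}$ as $\varrho\to2$.
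\end{abstract}

\maketitle

\section{Introduction}

\emph{L\'epingle's inequality} \cite{Lep76} controls the $\varrho$-variation
\[
V^\varrho f:=\sup_{m,\ n_0<\dots<n_m}\Big(\sum_{k=1}^m|f_{n_k}-f_{n_{k-1}}|^\varrho\Big)^{1/\varrho}
\]
of a martingale $f=(f_n)_{n=0}^\infty$ in $\LL^p$ for $1<p<\infty$ and $\varrho>2$. Its usual substitute at $\varrho=2$ is the \emph{jump inequality} of Pisier and Xu \cite{PX88} and Bourgain \cite{Bou89}. For Brownian motion much finer information is available. Taylor \cite{Tay72} showed that its variation stays finite when $t^\varrho$ is replaced by $t^2/\log\log(1/t)$ for small $t$, and that the iterated logarithm is needed.

Let $f^1,\dots,f^d$ be processes adapted to one filtration $(\calF_n)_{n=0}^\infty$, with values in real separable Hilbert spaces, and write $\dif f_n:=f_n-f_{n-1}$. Their \emph{truncated paraproduct} is
\[
\Pi_{s,t}=\Pi_{s,t}(f^1,\dots,f^d):=\sum_{s<n_1<\dots<n_d\le t}\dif f^1_{n_1}\otimes\dots\otimes\dif f^d_{n_d},
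\]
measured in the Hilbert tensor norm. We define $V^\varrho\Pi$ as above, with $\Pi_{n_{k-1},n_k}$ in place of the increments. We let $N_\lambda(\Pi)$ be the supremum over $n_0<\dots<n_m$ of the number of $k$ with $|\Pi_{n_{k-1},n_k}|\ge\lambda$.

For two real-valued martingales, Kova\v{c} and Zorin-Kranich \cite[Theorem~1.1]{KZK19} proved
\begin{equation}\label{eq:KZK}
\|V^\varrho\Pi(f,g)\|_{\LL^r}+\sup_{\lambda>0}\|\lambda N_\lambda(\Pi(f,g))\|_{\LL^r}\le C_{p,q,\varrho}\|f\|_{\LL^p}\|g\|_{\LL^q}
\end{equation}
for $\varrho>1$, $p,q\in(1,\infty)$, and $1/r=1/p+1/q$, where $\|f\|_{\LL^p}:=\sup_n\|f_n\|_{\LL^p}$. The dyadic case is due to Do, Muscalu, and Thiele \cite{DMT12}. Friz and Zorin-Kranich \cite[Theorem~1.1]{FZK23} then allowed $f$ to be merely adapted. With $\MM g:=\sup_n|g_n|$, they showed
\begin{equation}\label{eq:FZK}
\|V^\varrho\Pi(f,g)\|_{\LL^r}\le C\,\|V^\sigma f\|_{\LL^p}\|\MM g\|_{\LL^q}
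\qquad\text{if}\quad\frac1\varrho<\frac1\sigma+\frac12,
\end{equation}
for $0<p\le\infty$ and $1\le q<\infty$. Their theorem also covers Hilbert-space-valued processes and, by iteration, $d$ martingales with $\varrho>2/d$.

We ask exactly which quantities can replace the $\ell^\varrho$ norm in these estimates. Call a nonnegative Borel function $\calN$ of finite sequences of nonnegative numbers a \emph{gauge} if it is positively homogeneous, is invariant under permutations, and does not decrease when an entry is increased or appended. Put
\[
V_\calN\Pi:=\sup_{m,\ n_0<\dots<n_m}\calN\big((|\Pi_{n_{k-1},n_k}|)_{k=1}^m\big).
\]
For $0<\varrho<\infty$ and $0\le\theta\le1$ we consider the gauge
\begin{equation}\label{eq:gauge}
[x]_{\varrho,\theta}:=\max_{E_1,E_2,\dots}\bigg(\sum_{\nu\ge1}\frac{\card(E_\nu)\,\min_{k\in E_\nu}x_k^\varrho}{(\log_2(\nu+1))^\theta}\bigg)^{1/\varrho}.
\end{equation}
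Here $E_1,E_2,\dots$ are pairwise disjoint sets of indices, and empty sets contribute zero. The first term alone gives the weak $\ell^\varrho$ quasinorm. Further thresholds may be used at the same time, at a logarithmic cost. We write $V_{\varrho,\theta}\Pi$ for the corresponding variation.

For a martingale $g$ let $\|g\|_{\HH^p}:=\|\MM g\|_{\LL^p}$ if $p<\infty$, and
\[
\|g\|_{\HH^\infty}:=\|g\|_{\BMO}:=\sup_{n\ge1}\Big\|\E\Big(\sum_{k\ge n}|\dif g_k|^2\,\Big|\,\calF_n\Big)\Big\|_{\LL^\infty}^{1/2}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge1$, $p_1,\dots,p_d\in[1,\infty]$, and $1/r=1/p_1+\dots+1/p_d$. Suppose that $p_1<\infty$, or that $d\ge2$ and $p_2<\infty$.
\begin{enumerate}[(a)]
\item All martingales $f^1,\dots,f^d$ satisfy
\begin{equation}\label{eq:main}
\|V_{2/d,1}\Pi(f^1,\dots,f^d)\|_{\LL^r}\le C\,\|\MM f^1\|_{\LL^{p_1}}\prod_{i=2}^d\|f^i\|_{\HH^{p_i}}.
\end{equation}
\item If $\LL^r$ is replaced by $\LL^{r,\infty}$, then each factor with $p_i=1$ can be replaced by $\|f^i\|_{\LL^1}$.
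\item For any gauge $\calN$, the best constant in \eqref{eq:main} with $V_\calN$ in place of $V_{2/d,1}$ is comparable to
\[
\sup_{x\ne0}\frac{\calN(x)}{[x]_{2/d,1}}\in[0,\infty].
\]
The lower bound holds already for bounded real-valued martingales.
\end{enumerate}
All constants depend only on $d,p_1,\dots,p_d$.
\end{theorem}

Thus a gauge satisfies a variational estimate if and only if it is dominated by $[\,\cdot\,]_{2/d,1}$.

The case $p_1=p_2=\infty$ has to be excluded. Indeed, let $f^1=f^2$ be a simple random walk stopped at time $n$ or on leaving $(-2,2)$, whichever comes first, and let $D$ be the event that it has not left by time $n$. For $i\ge3$ let $f^i$ have the single increment $\pm\one_D$, with an independent sign, at time $n+i$. Then $|\Pi_{0,n+d}|\ge(n-1)/2$ on $D$, while the right-hand side of \eqref{eq:main} is at most $2C\,\PP(D)^{1/r}$.

\begin{corollary}\label{cor:main}
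In the setting of Theorem~\ref{thm:main}, let $\mathcal R$ be the product of the norms on the right-hand side of \eqref{eq:main}.
\begin{enumerate}[(a)]
\item We have $\big\|\sup_{\lambda>0}\lambda N_\lambda(\Pi)^{d/2}\big\|_{\LL^r}\le C\mathcal R$.
\item With $\psi(t):=t^{2/d}/\log\log(e^e+1/t)$ and $\psi(0):=0$ we have
\[
\bigg\|\inf\Big\{\lambda>0:\sup_{m,\ n_0<\dots<n_m}\sum_{k=1}^m\psi\big(|\Pi_{n_{k-1},n_k}|/\lambda\big)\le1\Big\}\bigg\|_{\LL^r}\le C\mathcal R.
\]
\item Uniformly in $\varrho>2/d$, the best constant in $\|V^\varrho\Pi\|_{\LL^r}\le C_\varrho\mathcal R$ is comparable to
\[
\Big(\log\Big(2+\frac1{\varrho-2/d}\Big)\Big)^{d/2}.
\]
\end{enumerate}
\end{corollary}

For $d=2$, part (a) moves the supremum in \eqref{eq:KZK} inside the norm, and part (c) gives the exact dependence on $\varrho$. For $d=1$, parts (b) and (c) answer the unweighted form of questions raised by Zorin-Kranich \cite[Remarks~1.3 and~1.4]{ZK20}. That paper obtains the constant $\sqrt{\varrho/(\varrho-2)}$, notes that its method reaches the function $t^2/(\log(1/t))^{1+\varepsilon}$, and derives the lower bound in (c) for $d=1$, $p_1=2$ from a theorem of Qian \cite{Qia98}. For a single real-valued martingale, almost sure finiteness of Taylor's variation can be transferred from Brownian motion by Skorokhod embedding \cite{Mon72}. That device does not handle the paraproduct of two martingales with jumps.

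The same proof reaches the line excluded in \eqref{eq:FZK}.

\begin{theorem}\label{thm:adapted}
Let $0<\sigma<\infty$ and $1/\varrho=1/\sigma+1/2$. Let $0<p\le\infty$, $1\le q\le\infty$, and $1/r=1/p+1/q>0$. For every adapted process $f$ and every martingale $g$,
\begin{equation}\label{eq:adapted}
\|V_{\varrho,\varrho/2}\Pi(f,g)\|_{\LL^r}\le C_{p,q,\sigma}\|V^\sigma f\|_{\LL^p}\|g\|_{\HH^q}.
\end{equation}
If $\sigma\ge1$, then for any gauge $\calN$ the best constant in \eqref{eq:adapted} with $V_\calN$ in place of $V_{\varrho,\varrho/2}$ is comparable to $\sup_{x\ne0}\calN(x)/[x]_{\varrho,\varrho/2}$.
\end{theorem}

We make no claim of optimality for $\sigma<1$. We also do not treat weights or the general two-parameter integrands of \cite{FZK23}.

The proofs of \eqref{eq:KZK} and \eqref{eq:FZK} estimate each jump size separately. We instead measure time by a clock built from the quadratic variations, and we control exponential averages of the increments at all scales of this clock simultaneously. This step is modelled on Ciesielski's Besov--Orlicz regularity of Brownian motion \cite{Cie93}; see also \cite{FS22} for Besov estimates of rough paths. A good-$\lambda$ argument in the manner of Burkholder \cite{Bur73} then gives all exponents at once. Such arguments were applied to martingale rough paths in \cite{FV08,CF19}. The lower bounds come from a quantitative variant of the covering argument in \cite{Tay72}.

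\subsection{Continuous-time martingales}
Let $X^1,\dots,X^d$ be real-valued c\`adl\`ag martingales with respect to a filtration satisfying the usual hypotheses. Their truncated paraproduct is the iterated It\^o integral
\[
\Pi_{s,t}(X^1,\dots,X^d):=\int_{(s,t]}\Pi_{s,u-}(X^1,\dots,X^{d-1})\,\dif X^d_u,
\]
where the empty paraproduct equals $1$. We use the version that is right-continuous in both variables, and we take variations over real times.

\begin{corollary}\label{cor:cont}
Parts (a) and (b) of Theorem~\ref{thm:main}, and the upper bounds in Corollary~\ref{cor:main}, hold for $X^1,\dots,X^d$, with $\|X^i\|_{\HH^{p_i}}$ read as $\|\sup_t|X^i_t|\|_{\LL^{p_i}}$.
\end{corollary}

\subsection{Connection with rough paths}
For a martingale $f$, the quantity
\[
\rho_{s,t}:=\max_{1\le l\le d}|\Pi_{s,t}(\underbrace{f,\dots,f}_{l})|^{1/l}
\]
is a homogeneous norm of the increment of its It\^o lift of order $d$. Theorem~\ref{thm:main} and \eqref{eq:concat} below give
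\[
\|V_{2,1}\rho\|_{\LL^p}\le C_{p,d}\|\MM f\|_{\LL^p},\qquad1\le p<\infty.
\]
This is an endpoint form of the $\LL^p$ Burkholder--Davis--Gundy inequalities in $\varrho$-variation, $\varrho>2$, of Friz and Victoir \cite{FV08} and Chevyrev and Friz \cite{CF19}. Finiteness of Taylor's variation was known for Brownian and other Gaussian rough paths; see Friz and Oberhauser \cite{FO07}.

\section{Some known martingale inequalities}

The constants $c,C$ and those implicit in $\lesssim$ depend only on $d$ and the exponents. By monotone convergence, we may restrict time to $\{0,\dots,N\}$ in all upper bounds. We abbreviate $\E_n:=\E(\,\cdot\,|\,\calF_n)$.

The gauge \eqref{eq:gauge} is continuous in $x$, because it suffices to use as many sets $E_\nu$ as $x$ has entries. Directly from the definition,
\begin{equation}\label{eq:sandwich}
\max_kx_k\le\sup_{\lambda>0}\lambda\card\{k:x_k\ge\lambda\}^{1/\varrho}\le[x]_{\varrho,\theta}\le[x]_{\varrho,0}=\|x\|_{\ell^\varrho}.
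\end{equation}
Splitting each $E_\nu$ in two shows that concatenated sequences satisfy
\begin{equation}\label{eq:concat}
[(x,x')]_{\varrho,\theta}^\varrho\le[x]_{\varrho,\theta}^\varrho+[x']_{\varrho,\theta}^\varrho.
\end{equation}

We use four known facts. The martingales in them take values in a Hilbert space. For $1\le p<\infty$ we have the \emph{Burkholder--Davis--Gundy inequality} (see \cite{MR16})
\begin{equation}\label{eq:BDG}
\Big\|\Big(\sum_n|\dif f_n|^2\Big)^{1/2}\Big\|_{\LL^p}\lesssim\|\MM f\|_{\LL^p}
\end{equation}
and, for nonnegative random variables $z_n$, the \emph{dual Doob inequality} (see \cite{Bur73})
\begin{equation}\label{eq:dualDoob}
\Big\|\sum_n\E_{n-1}z_n\Big\|_{\LL^p}\lesssim\Big\|\sum_nz_n\Big\|_{\LL^p}.
\end{equation}
If $f_0=0$ and $\kappa\ge2$, then Pinelis's form \cite[Theorem~4.1]{Pin94} of the \emph{Burkholder--Rosenthal inequality} reads
\begin{equation}\label{eq:Pinelis}
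\|\MM f\|_{\LL^\kappa}\le C\kappa\,\Big\|\max_n|\dif f_n|\Big\|_{\LL^\kappa}+C\sqrt\kappa\,\Big\|\Big(\sum_n\E_{n-1}|\dif f_n|^2\Big)^{1/2}\Big\|_{\LL^\kappa},
\end{equation}
with an absolute constant $C$. Finally, if $\|f\|_{\LL^1}\le1$ and $\lambda>0$, then \emph{Gundy's decomposition} \cite[Theorem~3.4.1]{HNVW16} writes $f-f_0=u+v'+v''$ as a sum of martingales with
\begin{equation}\label{eq:Gundy}
\|u\|_{\LL^\infty}\lesssim\lambda,\qquad\|u\|_{\LL^1}\lesssim1,\qquad\PP(\MM v'>0)\lesssim\lambda^{-1},\qquad\E\sum_n|\dif v''_n|\lesssim1.
\end{equation}

\subsection{Clocks}
Let $f$ be adapted, and let $A$ be a real-valued nondecreasing adapted process. We call $A$ a \emph{semimartingale clock} for $f$ if $f=u+v$, where $u$ is a martingale and
\[
\sum_{s<n\le t}\big(|\dif u_n|^2+\E_{n-1}|\dif u_n|^2\big)+\Big(\sum_{s<n\le t}|\dif v_n|\Big)^2\le A_t-A_s\qquad\text{for all }s\le t.
\]
Such a clock has \emph{type} $(\sigma,\beta):=(2,1/2)$. Adding the two brackets of $u$ is a familiar device; see for example \cite{BJY86}. We call $A$ a \emph{variation clock}, of type $(\sigma,0)$, if $|f_t-f_s|^\sigma\le A_t-A_s$ for all $s\le t$.

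In both cases $|\dif f_n|\le2(\dif A_n)^{1/\sigma}$, and $a^{-\sigma}A$ is a clock for $f/a$ when $a>0$. Adding a nondecreasing adapted process to a clock gives another clock.

The $\sigma$-th power of the $\sigma$-variation of $(f_k)_{k\le n}$ is a variation clock. A decomposition $f=u+v$ produces the semimartingale clock
\begin{equation}\label{eq:clock}
A_n:=\sum_{k\le n}\big(|\dif u_k|^2+\E_{k-1}|\dif u_k|^2\big)+\Big(\sum_{k\le n}|\dif v_k|\Big)^2,
\end{equation}
provided that this is finite. Part (a) of the next lemma is a standard form of the decomposition of Davis \cite{Dav70}; compare \cite{Her74}.

\begin{lemma}\label{lm:clocks}
Let $f$ be a martingale. In each of the following cases it has a semimartingale clock $A$ with $A_0=0$ and the stated property.
\begin{enumerate}[(a)]
\item If $1\le p<\infty$ and $\|f\|_{\HH^p}<\infty$, then $\|A_N^{1/2}\|_{\LL^p}\lesssim\|f\|_{\HH^p}$.
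\item If $\|f\|_{\LL^1}\le1$ and $\lambda>0$ is given, then $\E\min(A_N/\lambda^2,1)\lesssim1/\lambda$.
\item If $\|f\|_{\BMO}<\infty$, then $\E_n(A_N-A_n)\le2\|f\|_{\BMO}^2$ for $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We always use \eqref{eq:clock}. In (c), and in (a) with $p\ge2$, take $u=f$. Then (c) is immediate, and (a) follows from \eqref{eq:BDG} and \eqref{eq:dualDoob}.

For (a) with $p<2$ put
\[
S_n:=\Big(\sum_{k\le n}|\dif f_k|^2\Big)^{1/2},\qquad z_n:=\dif f_n\one_{\{S_n\le2S_{n-1}\}},\qquad\dif u_n:=z_n-\E_{n-1}z_n.
\]
Then $\dif v_n=(\dif f_n-z_n)-\E_{n-1}(\dif f_n-z_n)$ and $|\dif f_n-z_n|\le2(S_n-S_{n-1})$. By \eqref{eq:dualDoob}, the $\LL^p$ norm of $\sum_n|\dif v_n|$ is $\lesssim\|S_N\|_{\LL^p}$. Hence so is that of $(\sum_n|\dif u_n|^2)^{1/2}$. Next,
\[
\sum_n\E_{n-1}|\dif u_n|^2\le\sum_n\E_{n-1}|z_n|^2\le(2S_N)^{2-p}Q,\qquad Q:=\sum_n\E_{n-1}\big(|\dif f_n|^2S_n^{p-2}\big),
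\]
where $|\dif f_n|^2S_n^{p-2}$ is read as zero if $S_n=0$. Concavity gives $|\dif f_n|^2S_n^{p-2}\le\frac2p(S_n^p-S_{n-1}^p)$, so $\E Q\le\frac2p\E S_N^p$. H\"older's inequality now yields $\E(\sum_n\E_{n-1}|\dif u_n|^2)^{p/2}\lesssim\E S_N^p$. We conclude by \eqref{eq:BDG}.

For (b) take $u$ from \eqref{eq:Gundy} and $v:=f_0+v'+v''$. Then
\[
\E\min(A_N/\lambda^2,1)\le2\lambda^{-2}\|u\|_{\LL^2}^2+\PP(\MM v'>0)+\lambda^{-1}\E\sum_n|\dif v''_n|\lesssim\lambda^{-1}.\qedhere
\]
\end{proof}

\section{A local estimate for martingale paraproducts}

In this section and the next, $f^2,\dots,f^d$ have semimartingale clocks, and $f^1$ has a clock of either kind. Let $(\sigma_i,\beta_i)$ be the type of the clock of $f^i$. A \emph{word} is an interval of integers $w=(j,l]\subseteq(0,d]$. We put $\Pi^w:=\Pi(f^{j+1},\dots,f^l)$ and $\Pi^\emptyset:=1$. Splitting the sum at time $t$ gives \emph{Chen's relation}
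\begin{equation}\label{eq:Chen}
\Pi^{(j,l]}_{s,t'}=\sum_{i=j}^l\Pi^{(j,i]}_{s,t}\otimes\Pi^{(i,l]}_{t,t'},\qquad s\le t\le t'.
\end{equation}
For nonempty $w$ set
\[
\frac1{\varrho_w}:=\sum_{i\in w}\frac1{\sigma_i},\qquad\beta_w:=\sum_{i\in w}\beta_i,\qquad\theta_w:=\beta_w\varrho_w\in[0,1].
\]
Let $U^w_{s,t}$ be the variation $V_{\varrho_w,\theta_w}\Pi^w$ computed with times in $[s,t]$ only, and put $U^w_{s,s}:=0$. The main step is the following proposition.

\begin{proposition}\label{prop:local}
Suppose that one process $A$, with $A_0=0$, is a clock for each of $f^1,\dots,f^d$. Then for every nonempty word $w$ and every $L>0$,
\[
\PP\big(U^w_{0,N}>L,\ A_N\le1\big)\lesssim L^{-1}.
\]
\end{proposition}

We first estimate the paraproduct in a single window of the clock.

\begin{lemma}\label{lm:moments}
Under the same assumptions, for all $h>0$ and $\kappa\ge2$,
\[
\big\|\max\{|\Pi^w_{s,t}|:0\le s\le t\le N,\ A_t\le h\}\big\|_{\LL^\kappa}\le C\kappa^{\beta_w}h^{1/\varrho_w},
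\]
where $C$ does not depend on $\kappa$ or $h$.
\end{lemma}

\begin{proof}
We first treat $s=0$, by induction on the length of $w=(j,l]$. If $f^l$ has a variation clock, then $w=\{1\}$ and the claim is trivial. Otherwise write $f^l=u+v$ as in the definition of the clock. Put
\[
Y_n:=\one_{\{A_n\le h\}}\Pi^{(j,l-1]}_{0,n},\qquad\eta:=\sqrt{h/\kappa},\qquad
z_n:=\dif u_n\one_{\{|\dif u_n|\le\eta\}}-\E_{n-1}\big(\dif u_n\one_{\{|\dif u_n|\le\eta\}}\big).
\]
Since $\E_{n-1}\dif u_n=0$, we have
\[
|\dif u_n-z_n|\le\eta^{-1}\big(|\dif u_n|^2+\E_{n-1}|\dif u_n|^2\big).
\]
Let $b_n$ be the indicator of the $\calF_{n-1}$-measurable event $\{\sum_{k\le n}\E_{k-1}|\dif u_k|^2\le h\}$. On $\{A_t\le h\}$ we have $b_n=1$ for $n\le t$, and therefore
\[
\Pi^w_{0,t}=\sum_{n\le t}b_nY_{n-1}\otimes z_n+\sum_{n\le t}Y_{n-1}\otimes(\dif u_n-z_n+\dif v_n).
\]
On this event the second sum has norm at most $(h/\eta+\sqrt h)\MM Y\le2\sqrt{\kappa h}\,\MM Y$. The first sum is a martingale in $t$. Its increments are bounded by $2\eta\MM Y$, and its conditional square function is bounded by $\sqrt h\,\MM Y$. Thus \eqref{eq:Pinelis} gives
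\[
\Big\|\max_t\one_{\{A_t\le h\}}|\Pi^w_{0,t}|\Big\|_{\LL^\kappa}\le C\sqrt{\kappa h}\,\|\MM Y\|_{\LL^\kappa}.
\]
This completes the induction, since $\MM Y=1$ when $w$ has one letter.

For general $s$, Chen's relation gives
\[
\Pi^{(j,l]}_{s,t}=\Pi^{(j,l]}_{0,t}-\sum_{i=j+1}^l\Pi^{(j,i]}_{0,s}\otimes\Pi^{(i,l]}_{s,t}.
\]
Both $\beta_w$ and $1/\varrho_w$ are additive in $w$. The claim follows from a second induction on the length, using H\"older's inequality with both factors in $\LL^{2\kappa}$.
\end{proof}

If $D\in\calF_n$ has positive probability, then $(A_{n+k}-A_n)_k$ is a clock for the shifted processes $(f^i_{n+k})_k$ under $\PP(\,\cdot\,|\,D)$. Consequently, Lemma~\ref{lm:moments} and, once proved, Proposition~\ref{prop:local} also hold conditionally, starting from any stopping time.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We omit $w$ from the notation. If $\beta=0$, then $w=\{1\}$ and $U_{0,N}^\varrho\le A_N$. So assume that $\beta,\theta>0$.

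\emph{Step 1: one random variable for all scales.} For $h\in\{1,\frac12,\frac14,\dots\}$ and integers $i\ge0$ define
\[
T_{h,i}:=\min\{n\le N:A_n\ge ih\},\qquad
\xi_{h,i}:=h^{-1}\max\{|\Pi_{s,t}|^\varrho:T_{h,i}\le s\le t<T_{h,i+2},\ t\le N\}.
\]
Here $\min\emptyset:=\infty$, $\max\emptyset:=0$, and $\calF_\infty:=\calF_N$. The variable $\xi_{h,i}$ is $\calF_{T_{h,i+2}}$-measurable, and every $t$ in its definition satisfies $A_t-A_{T_{h,i}}<2h$. By Lemma~\ref{lm:moments}, the $\LL^\kappa$ norm of $\xi_{h,i}^{1/\varrho}$, conditionally on $\calF_{T_{h,i}}$, is at most $C\kappa^\beta$. Expanding the exponential, we find $c>0$ such that
\[
\chi_{h,i}:=\exp\big(c\,\xi_{h,i}^{1/\theta}\big)\qquad\text{satisfies}\qquad\E\big(\chi_{h,i}^2\,\big|\,\calF_{T_{h,i}}\big)\le2.
\]
The variables $\zeta_{h,i}:=\chi_{h,i}-\E(\chi_{h,i}\,|\,\calF_{T_{h,i}})$ are bounded in $\LL^2$. Moreover, $\zeta_{h,i}$ and $\zeta_{h,i'}$ are orthogonal when $|i-i'|\ge2$. Hence
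\[
Z:=\sup_h\,h\sum_{0\le i<1/h}\chi_{h,i}\le2+\sum_h\Big|h\sum_{0\le i<1/h}\zeta_{h,i}\Big|
\]
satisfies $Z\ge1$ and $\E Z\lesssim1+\sum_hh^{1/2}\lesssim1$. By Markov's inequality it remains to prove the pathwise bound
\begin{equation}\label{eq:pathwise}
U_{0,N}\lesssim(\log(eZ))^\beta\qquad\text{on }\{A_N\le1\}.
\end{equation}

\emph{Step 2: counting intervals.} Fix a path with $A_N\le1$ and times $n_0<\dots<n_m$. Put
\[
y_k:=|\Pi_{n_{k-1},n_k}|^\varrho,\qquad a_k:=A_{n_k}-A_{n_{k-1}},
\]
so that $\sum_ka_k\le1$. If $a_k=0$, then $y_k=0$, and we discard such $k$. For the other $k$, let $h_k$ be the power of $2$ with $h_k/2<a_k\le h_k$.

Let $h=h_k$ and $i=\lfloor A_{n_{k-1}}/h\rfloor$. Then $i<1/h$ and $T_{h,i}\le n_{k-1}<n_k<T_{h,i+2}$, so $y_k\le h\xi_{h,i}$. At most two indices $k$ give the same pair $(h,i)$, because their values $A_{n_{k-1}}$ lie in $[ih,(i+1)h)$ and are more than $h/2$ apart. Therefore, for every $h$ and every $\mu>0$,
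\begin{equation}\label{eq:count}
\card\{k:h_k=h,\ y_k\ge\mu\}\le2Zh^{-1}\exp\big(-c(\mu/h)^{1/\theta}\big).
\end{equation}

\emph{Step 3: summing over thresholds.} Let $E_1,E_2,\dots$ be disjoint sets of indices. For nonempty $E_\nu$ put
\[
\mu_\nu:=\min_{k\in E_\nu}y_k,\qquad L_\nu:=\Big(\frac2c\log\big((\nu+1)^2Z\big)\Big)^\theta.
\]
The indices $k\in E_\nu$ with $\mu_\nu\le L_\nu h_k$ contribute at most $2L_\nu\sum_{k\in E_\nu}a_k$ to $\mu_\nu\card(E_\nu)$. By \eqref{eq:count}, the remaining ones contribute at most
\[
2Z\sum_{h:\ \mu_\nu/h>L_\nu}\frac{\mu_\nu}h\exp\big(-c(\mu_\nu/h)^{1/\theta}\big)\lesssim Z\exp\big(-\tfrac c2L_\nu^{1/\theta}\big)=(\nu+1)^{-2}.
\]
Here we used that the sum of $t\exp(-\frac c2t^{1/\theta})$ over any geometric progression with ratio $2$ is uniformly bounded. Since $L_\nu\lesssim(\log(eZ))^\theta(\log_2(\nu+1))^\theta$, we obtain
\[
\sum_\nu\frac{\mu_\nu\card(E_\nu)}{(\log_2(\nu+1))^\theta}\lesssim(\log(eZ))^\theta\sum_ka_k+\sum_\nu(\nu+1)^{-2}\lesssim(\log(eZ))^\theta.
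\]
Taking the supremum and the $\varrho$-th root proves \eqref{eq:pathwise}.
\end{proof}

\section{Proof of variational and jump inequalities}

From now on each $f^i$ has its own clock $A^i$, with $A^i_0=0$. Call $\Phi\colon[0,\infty)\to[0,\infty)$ \emph{admissible} if it is bounded, continuous, and nondecreasing, $\Phi(0)=0$, and $\Phi(at)\le a^2\Phi(t)$ for $a\ge1$.

\begin{proposition}\label{prop:global}
Let $p_1,\dots,p_d\in(0,\infty]$ and $1/r=\sum_i1/p_i$. Suppose that $p_1<\infty$, or that $d\ge2$ and $p_2<\infty$. There is $\varepsilon_0>0$, depending only on $d$ and the exponents, with the following property. Assume that
\begin{equation}\label{eq:small}
|\dif f^i_n|\le1\quad\text{and}\quad\E_n(A^i_N-A^i_n)\le\varepsilon_0\qquad\text{whenever }p_i=\infty,\ 1\le n\le N.
\end{equation}
If $p_1=\infty$, assume also that $|f^1_t-f^1_s|\le1$ for all $s,t$. Then, uniformly over admissible $\Phi$,
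\begin{equation}\label{eq:Phi}
\E\,\Phi\Big(\big(U^{(0,d]}_{0,N}\big)^r\Big)\lesssim\sum_{i:\ p_i<\infty}\E\,\Phi\big((A^i_N)^{p_i/\sigma_i}\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $e_w:=\sum_{i\in w}1/p_i$ and
\[
W_n:=\max_{l:\ e_{(0,l]}>0}\big(U^{(0,l]}_{0,n}\big)^{1/e_{(0,l]}},\qquad R:=\max_{i:\ p_i<\infty}(A^i_N)^{p_i/\sigma_i}.
\]
The process $W$ is adapted and nondecreasing, and $W_0=0$. Only initial words enter its definition, which is what makes the $\BMO$ endpoints accessible.

We claim that there are constants $K,C\ge1$ with the following property. For every $\varepsilon\in(0,1/2]$ one can choose $\varepsilon_0,\delta\in(0,1)$ so that
\begin{equation}\label{eq:goodlambda}
\PP(W_N>K\lambda,\ R\le\delta\lambda)\le C\varepsilon\,\PP(W_N>\lambda)\qquad\text{for all }\lambda>0.
\end{equation}

Fix $\lambda$, and write $\lambda_i:=\lambda^{1/p_i}$ and $\lambda_w:=\lambda^{e_w}$. The event $\{W_N>\lambda\}$ is the disjoint union of the events
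\[
D_n:=\{W_{n-1}\le\lambda<W_n\}\in\calF_n,\qquad1\le n\le N.
\]
Fix $n$. On the time interval $[n,N]$, the processes $f^i/(\varepsilon\lambda_i)$ have the common clock
\[
\widetilde A_t:=\sum_{i=1}^d(\varepsilon\lambda_i)^{-\sigma_i}(A^i_t-A^i_n).
\]
Choose $\delta$, depending on $\varepsilon$ but not on $\lambda$, so that $R\le\delta\lambda$ implies $A^i_N\le(\varepsilon\lambda_i)^{\sigma_i}/d$ for every $i$ with $p_i<\infty$. If $p_i=\infty$, then $\lambda_i=1$. By \eqref{eq:small}, for small $\varepsilon_0$ the corresponding term of $\widetilde A_N$ exceeds $1/d$ with $\calF_n$-conditional probability at most $\varepsilon$. Thus
\[
\PP\big(D_n\cap\{R\le\delta\lambda,\ \widetilde A_N>1\}\big)\le d\varepsilon\,\PP(D_n).
\]
Proposition~\ref{prop:local}, applied conditionally on $D_n$ with $L=\varepsilon^{-\card w}$, gives for each nonempty word $w$
\[
\PP\big(D_n\cap\{\widetilde A_N\le1,\ U^w_{n,N}>\lambda_w\}\big)\lesssim\varepsilon\,\PP(D_n).
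\]
Hence, at all points of $D_n\cap\{R\le\delta\lambda\}$ outside a set of probability at most $C\varepsilon\PP(D_n)$, we have
\begin{equation}\label{eq:good}
U^w_{n,N}\le\lambda_w\ \text{ for all nonempty }w,\qquad|\dif f^i_n|\le\lambda_i\ \text{ for all }i.
\end{equation}
On $D_n$ we also have
\begin{equation}\label{eq:past}
|\Pi^{(0,j]}_{s,n-1}|\le\lambda_{(0,j]}\qquad\text{for all }s\le n-1,\ 0\le j\le d.
\end{equation}
If $e_{(0,j]}>0$, this follows from $W_{n-1}\le\lambda$ and \eqref{eq:sandwich}. The only other cases are $j=0$, which is trivial, and $j=1$ with $p_1=\infty$, which is covered by our assumption.

Suppose that \eqref{eq:good} and \eqref{eq:past} hold, and let $s<n\le t$. Chen's relation at the times $n-1$ and $n$ gives
\[
\Pi^{(0,l]}_{s,t}=\sum_{j=0}^l\Pi^{(0,j]}_{s,n-1}\otimes\Pi^{(j,l]}_{n,t}+\sum_{j=0}^{l-1}\Pi^{(0,j]}_{s,n-1}\otimes\dif f^{j+1}_n\otimes\Pi^{(j+1,l]}_{n,t}.
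\]
Thus $|\Pi^{(0,l]}_{s,t}|\le(2d+1)\lambda_{(0,l]}$. In any partition at most one interval is of this kind, and the others lie in $[0,n-1]$ or in $[n,N]$. By \eqref{eq:concat}, for $w=(0,l]$ with $e_w>0$,
\[
(U^w_{0,N})^{\varrho_w}\le\big(2+(2d+1)^{\varrho_w}\big)\lambda_w^{\varrho_w}.
\]
So $W_N\le K\lambda$, with $K$ independent of $\varepsilon$. Summing over $n$ proves \eqref{eq:goodlambda}.

Now fix $\varepsilon:=1/(2CK^2)$ and integrate \eqref{eq:goodlambda} against $\dif\Phi(\lambda)$. We get
\[
\E\Phi(W_N)\le K^2\,\E\Phi(W_N/K)\le K^2\delta^{-2}\,\E\Phi(R)+\tfrac12\E\Phi(W_N).
\]
The last term is finite and can be absorbed. Since $W_N\ge(U^{(0,d]}_{0,N})^r$, this proves \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a),(b) and of \eqref{eq:adapted}]
We may assume that all norms on the right-hand side are finite and nonzero. By multilinearity we normalize those with $p_i<\infty$ to be $1$, and those with $p_i=\infty$ to be a sufficiently small constant.

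For Theorem~\ref{thm:main}(a), use the clocks from Lemma~\ref{lm:clocks}(a),(c). Then $\varrho_{(0,d]}=2/d$ and $\theta_{(0,d]}=1$. The hypotheses of Proposition~\ref{prop:global} hold, because
\[
|\dif f_n|\le\|f\|_{\BMO}\le2\|\MM f\|_{\LL^\infty}.
\]
Apply \eqref{eq:Phi} with $\Phi(t)=\min(t,\Lambda)$. The right-hand side is $\lesssim1$, and letting $\Lambda\to\infty$ gives \eqref{eq:main}.

For part (b), fix $\lambda>0$ and take $\Phi(t)=\min(t/\lambda,1)^2\le t/\lambda$. For the indices with $p_i=1$, use the clocks from Lemma~\ref{lm:clocks}(b). Every term on the right-hand side of \eqref{eq:Phi} is then $\lesssim1/\lambda$. Hence $\PP((U^{(0,d]}_{0,N})^r>\lambda)\lesssim1/\lambda$, which is the weak-type bound.

For \eqref{eq:adapted}, argue as in part (a) with $d=2$ and the variation clock of $f$. It satisfies $A^1_N\le(V^\sigma f)^\sigma$, and now $\varrho_{(0,2]}=\varrho$ and $\theta_{(0,2]}=\varrho/2$.
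\end{proof}

\begin{proof}[Proof of the upper bounds in Corollary~\ref{cor:main}]
Part (a) follows from \eqref{eq:sandwich}. For the other parts, let $[x]_{2/d,1}=1$, so that all $x_k\le1$. The sets $E_\nu:=\{k:2^{-\nu}<x_k^{2/d}\le2^{1-\nu}\}$ give
\begin{equation}\label{eq:levels}
\sum_{\nu\ge1}\frac1{\log_2(\nu+1)}\sum_{k\in E_\nu}x_k^{2/d}\le2.
\end{equation}
For $k\in E_\nu$ we have $\log_2(\nu+1)\lesssim\log\log(e^e+1/x_k)$, so $\sum_k\psi(x_k)\lesssim1$. Since $\psi(t/a)\le a^{-2/d}\psi(t)$ for $a\ge1$, part (b) follows.

Finally, if $\varrho=(1+\varepsilon)2/d$, then \eqref{eq:levels} yields
\[
\sum_kx_k^\varrho\le2\sup_{\nu\ge1}2^{-\varepsilon(\nu-1)}\log_2(\nu+1)\lesssim\log(2+1/\varepsilon).
\]
Hence $\|x\|_{\ell^\varrho}\lesssim(\log(2+1/\varepsilon))^{d/2}$, which gives the upper bound in (c).
\end{proof}

\section{Optimality}

We show that, up to a constant factor, every sequence in the unit ball of \eqref{eq:gauge} is dominated by the increments of a paraproduct with probability bounded from below. Let $B$ be a standard Brownian motion, and write $B(J)$ for its increment over an interval $J$.

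\begin{lemma}\label{lm:selection}
Let $0<\theta\le1$ and $L_*\ge1$. There is $c=c(\theta,L_*)>0$ with the following property. For each finite sequence $y$ of positive numbers with $[y]_{1,\theta}\le1$, there are numbers $\Lambda_k\ge L_*$ and a finite family $\mathcal D$ of dyadic subintervals of $[0,1)$ such that, with probability at least $1/2$, one can find pairwise disjoint $I_k\in\mathcal D$ satisfying
\[
|I_k|\Lambda_k^\theta\ge cy_k\qquad\text{and}\qquad|B(J_k)|^2\ge\Lambda_k|I_k|/8,
\]
where $J_k$ is one of the last two quarters of $I_k$.
\end{lemma}

\begin{proof}
For a dyadic interval $I$ with last two quarters $I'$ and $I''$, put
\[
\gamma_I:=\frac{B(I')-B(I'')}{\sqrt{|I|/2}}.
\]
These are Wiener integrals of distinct Haar functions, so they are independent standard Gaussians. If $\gamma_I^2\ge L$, then $|B(J)|^2\ge L|I|/8$ for $J=I'$ or $J=I''$.

For $j\ge0$ let $F_j:=\{k:4^{-j-1}<y_k\le4^{-j}\}$ and $a_j:=4^{-j}\card F_j$. For every injection $j\mapsto\nu(j)\in\{1,2,\dots\}$, the choice $E_{\nu(j)}=F_j$ in \eqref{eq:gauge} gives
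\begin{equation}\label{eq:rank}
\sum_j\frac{a_j}{(\log_2(\nu(j)+1))^\theta}\le4.
\end{equation}
In particular, the $\nu$-th largest $a_j$ is at most $4\nu^{-1}\log_2(\nu+1)$, so $\sum_ja_j^2\lesssim1$. Put
\[
b_j:=\max\Big(2^{-j},\ \max_i2^{-|i-j|}a_i\Big).
\]
Then $1/2\le b_{j+1}/b_j\le2$, and $\sum_jb_j^2\le C_0^2$ with an absolute constant $C_0$. Define
\[
L_j:=L_*+\log(C_0/b_j)\ge L_*.
\]
If $\nu(j)$ is the position of $b_j$ in a decreasing enumeration, then $\nu(j)b_j^2\le C_0^2$. So $L_j\gtrsim\log_2(\nu(j)+1)$, and \eqref{eq:rank} gives $\sum_ja_jL_j^{-\theta}\lesssim1$.

For a small $\delta\in(0,1)$, let $\ell_j$ be the largest power of $2$ not exceeding $\delta4^{-j}L_j^{-\theta}$. Since $|L_{j+1}-L_j|\le\log2$ and $L_{j+1}\ge1$, we have $L_j\le2L_{j+1}$, and hence $\ell_{j+1}\le\ell_j/2$. If $\delta$ is small enough, then
\begin{equation}\label{eq:room}
\sum_j\ell_j\card F_j\le\delta\sum_ja_jL_j^{-\theta}\le\tfrac12.
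\end{equation}

Go through the finitely many $j$ with $F_j\ne\emptyset$ in increasing order. At stage $j$, the candidates are the dyadic intervals $I\subseteq[0,1)$ of length $\ell_j$ that are disjoint from those already selected. We select the leftmost $\card F_j$ candidates with $\gamma_I^2\ge L_j$. If there are not enough of them, the procedure fails.

By \eqref{eq:room} there are at least $1/(2\ell_j)\ge4^j/(2\delta)$ candidates. Their variables $\gamma_I$ are independent of the earlier stages, which involved only longer intervals. Also $\PP(\gamma_I^2\ge L_j)\gtrsim e^{-L_j}$, so this probability is at least $c_1b_j$, where $c_1=c_1(L_*)>0$. Conditionally on the earlier stages, the number of successful candidates is therefore binomial with mean
\[
\mu\ge\frac{c_14^jb_j}{2\delta}\ge16\max(\card F_j,2^j),
\]
provided that $\delta\le c_1/32$. By Chebyshev's inequality, stage $j$ fails with probability at most $4/\mu\le2^{-j-2}$. The total probability of failure is at most $1/2$.

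Assign the intervals selected at stage $j$ to the indices $k\in F_j$, and put $\Lambda_k:=L_j$. Then $|I_k|\Lambda_k^\theta\ge\delta4^{-j}/2\ge\delta y_k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c) and of optimality in Theorem~\ref{thm:adapted}]
The upper bounds follow from \eqref{eq:main} and \eqref{eq:adapted}. For the lower bounds, let $(\varrho,\theta)$ be $(2/d,1)$ or $(\varrho,\varrho/2)$, respectively, and fix $x$ with $[x]_{\varrho,\theta}=1$. Since $\calN$ is monotone and $[\,\cdot\,]_{\varrho,\theta}$ is continuous, it suffices to consider $x$ with positive entries. Apply Lemma~\ref{lm:selection} to $y_k:=x_k^\varrho$.

Let $\tau$ be the exit time of $B$ from $(-3,3)$, so that $\PP(\tau\le1)\le1/9$. For a large power of two $N$, define $g_n:=B_{\min(n/N,\tau,1)}$. This martingale is bounded by $3$. We identify the time $n$ with the point $n/N$. By the law of large numbers, for large $N$ the following hold simultaneously with probability at least $1/4$:
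\begin{itemize}
\item the conclusion of Lemma~\ref{lm:selection};
\item $\tau>1$;
\item the sum of $|\dif g_n|^2$ over each quarter $J$ of each interval in $\mathcal D$ is at most $2|J|$.
\end{itemize}
We will show that on this event each $I_k$ contains an interval $(s,t]$ with
\begin{equation}\label{eq:large}
|\Pi_{s,t}|^\varrho\gtrsim|I_k|\Lambda_k^\theta\gtrsim x_k^\varrho.
\end{equation}
These intervals are disjoint and can be completed to a partition. So $V_\calN\Pi\gtrsim\calN(x)$ with probability at least $1/4$, while the right-hand sides of our estimates will be $\lesssim1$. This gives the lower bounds.

For Theorem~\ref{thm:main} take $f^1=\dots=f^d=g$ and $(s,t]=J_k$. Then $\Pi_{s,t}$ is the $d$-th elementary symmetric polynomial in the increments of $g$ on $J_k$. Let $P_l$ be the sum of their $l$-th powers. We have
\[
P_1^2\ge\Lambda_k|I_k|/8,\qquad P_2\le|I_k|/2\le4P_1^2/L_*,\qquad|P_l|\le P_2^{l/2}\quad(l\ge2).
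\]
By Newton's identities, $d!\,\Pi_{s,t}-P_1^d$ is a fixed linear combination of monomials $P_{l_1}\cdots P_{l_j}$ with $l_1+\dots+l_j=d$ and some $l_i\ge2$. Choosing $L_*$ large in terms of $d$, we get $d!\,|\Pi_{s,t}|\ge|P_1|^d/2$. This implies \eqref{eq:large}.

For Theorem~\ref{thm:adapted} take $L_*=1$ and the deterministic process $f_n:=\phi(\min(n/N,1))$, where
\[
\phi(t):=t\quad\text{if }\sigma=1,\qquad\phi(t):=\sum_{j\ge0}2^{-j/\sigma}\operatorname{dist}(2^jt,\mathbb Z)\quad\text{if }\sigma>1.
\]
The function $\phi$ is H\"older continuous of order $1/\sigma$, so $V^\sigma f\lesssim1$. On one of the halves of any dyadic interval $H$, its increment has modulus at least $|H|^{1/\sigma}/2$. This is clear for $\sigma=1$. For $\sigma>1$, the value of $\phi$ at the midpoint of $H$ exceeds the average of its values at the endpoints by exactly $|H|^{1/\sigma}/2$.

Hence one of the first two quarters $(s,s']$ of $I_k$ satisfies $|f_{s'}-f_s|\gtrsim|I_k|^{1/\sigma}$. Writing $J_k=(t',t]$, we have
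\[
\Pi_{s,t}-\Pi_{s',t}-\Pi_{s,t'}+\Pi_{s',t'}=(f_{s'}-f_s)(g_t-g_{t'}).
\]
So one of the four terms on the left has modulus $\gtrsim|I_k|^{1/\varrho}\Lambda_k^{1/2}$. This is \eqref{eq:large}.
\end{proof}

\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:main}(c)]
We apply Theorem~\ref{thm:main}(c) to the $\ell^\varrho$ norm, where $\varrho=(1+\varepsilon)2/d$. For $\varepsilon>1/2$ a sequence with one entry suffices. Otherwise let $J:=\lceil1/\varepsilon\rceil$. For $1\le j\le J$, let $x$ have $2^j$ entries with $x_k^{2/d}=2^{-j}/J$. Then $\sum_kx_k^{2/d}=1$, and every nonempty set $E$ of indices satisfies $\card(E)\min_{k\in E}x_k^{2/d}\le2/J$. Separating the terms with $\nu\le\sqrt J$ in \eqref{eq:gauge}, we obtain
\[
[x]_{2/d,1}^{2/d}\le\frac2{\sqrt J}+\frac1{\log_2\sqrt J}\lesssim\frac1{\log J}.
\]
On the other hand, $\sum_kx_k^\varrho\ge(2^{-J}/J)^\varepsilon\ge1/16$. Hence $\|x\|_{\ell^\varrho}/[x]_{2/d,1}\gtrsim(\log J)^{d/2}$.
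\end{proof}

\section{Continuous-time martingales}

\begin{proof}[Proof of Corollary~\ref{cor:cont}]
For $u>0$ let $\pi_\nu(u)$ be the last point of $2^{-\nu}\mathbb Z$ strictly before $u$. Define recursively
\[
S^{\emptyset,\nu}:=1,\qquad S^{(j,l],\nu}_t:=\int_{(0,t]}S^{(j,l-1],\nu}_{\pi_\nu(u)}\,\dif X^l_u.
\]
At the points of $2^{-\nu}\mathbb Z$ these are the paraproducts of the sampled martingales $(X^i_{n2^{-\nu}})_{n\ge0}$.

We claim that $S^{w,\nu}\to\Pi^w_{0,\cdot}$ uniformly on compact sets in probability as $\nu\to\infty$, and we argue by induction on the length of $w=(j,l]$. Replacing the integrand by $\Pi^{(j,l-1]}_{0,\pi_\nu(u)}$ changes the integral by a process that tends to zero in this sense \cite[Chapter~II, Theorem~11]{Pro05}. The resulting Riemann sums converge to $\Pi^w_{0,\cdot}$ by \cite[Chapter~II, Theorem~21]{Pro05}. This proves the claim.

Relation \eqref{eq:Chen} holds both before and after the limit, and it expresses $\Pi_{s,t}$ as a polynomial in the variables $\Pi^w_{0,s}$ and $\Pi^w_{0,t}$. Thus the truncated paraproducts of the sampled martingales converge in probability to $\Pi_{s,t}$ for all dyadic rationals $s<t$.

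Let $\Sigma$ be a finite set of dyadic rationals. The variation $V_{2/d,1}$ restricted to times in $\Sigma$ is a continuous function of finitely many truncated paraproducts. Theorem~\ref{thm:main} and Fatou's lemma, in $\LL^r$ or $\LL^{r,\infty}$, therefore bound it uniformly in $\Sigma$. Now let $\Sigma$ increase to the set of all nonnegative dyadic rationals, and use monotone convergence and the right-continuity of $\Pi$. This proves the analogues of Theorem~\ref{thm:main}(a),(b). The upper bounds in Corollary~\ref{cor:main} were pathwise consequences of \eqref{eq:main}, so they follow as well.
\end{proof}

\end{document}
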